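\documentclass[oneside,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\def\PP{\mathsf{P}}
\def\EE{\mathsf{E}}
\def\HH{\mathcal{H}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\DD{\mathbb{D}}
\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\pp{\tilde{p}}
\def\rr{\tilde{r}}
\allowdisplaybreaks

\begin{document}
\title[Harmonic functions for branching with batch culling]{All bounded harmonic functions for killed Markov branching processes with immigration and batch culling}
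\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a continuous-time Bienaym\'e--Galton--Watson process with immigration and culling, where one cull removes a bounded number of individuals. For every killing rate $q>0$ we give a basis of the bounded harmonic functions of the killed process. The basis consists of contour integrals of a single function, built from the offspring and migration generating functions. Vidmar found these harmonic functions when individuals are culled one at a time, childless deaths are possible, and $q$ is not below a certain threshold. All three restrictions are removed here. We deduce the joint law of the time and position of first passage downwards, the Laplace transform of the explosion time, and the extinction probability, in every regime and with no moment assumptions. The two-sided exit problem is solved as a consequence.
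\end{abstract}
\maketitle

\section{Introduction}
When a branching population is harvested from outside, its families are no longer independent, and the usual description of the transition probabilities is lost. Passage times can still be reached through harmonic functions. Vidmar \cite{V} found such functions, under restrictions on the killing rate and on the way the population can decrease. This paper finds all of them without those restrictions.

\subsection{The class of processes}
Fix $\lambda>0$, $\mu\geq 0$, a probability $p$ on $\NN_0$ with $p_1=0$, and a probability $r$ on $\ZZ\setminus\{0\}$ whose support is bounded below. Each individual is replaced at rate $\lambda$ by a $p$-distributed number of children. Independently, at rate $\mu$, the population size changes by an $r$-distributed amount. Positive changes are immigration and negative ones are culling. If $\mu=0$ we take $r_1=1$.

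We assume only that the population can decrease, that is, $p_0>0$ or $\mu r_k>0$ for some $k<0$. Let $d\in\NN$ be the size of the largest possible downward jump. If a cull exceeds the population, the shortfall is recorded as a negative state. Thus $X$ is the minimal Markov chain on
\[
S:=\{1-d,\dots,0\}\cup\NN
\]
for which the states $x\leq 0$ are absorbing and, for $x\in\NN$,
\[
Qf(x)=\lambda x\sum_{k\geq 0}p_k\bigl(f(x+k-1)-f(x)\bigr)+\mu\sum_{k\geq -d}r_k\bigl(f(x+k)-f(x)\bigr).
\]
We write $\zeta$ for the explosion time and $T_a^-:=\inf\{t<\zeta:X_t\leq a\}$, with $\inf\emptyset=\infty$. The extinction time is $T_0^-$.

\subsection{Summary of results}
Let $\pp$ and $\rr$ be the generating functions of $p$ and $r$, and let $\varphi$ be the least fixed point of $\pp$ in $[0,1]$. The main theorem of \cite{V} (Theorem~3.6 there) assumes
\begin{equation}\label{eq:old}
d=1,\qquad p_0>0,\qquad q\geq\mu(\rr(\varphi)-1).
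\end{equation}
It gives the bounded solution of $Qf=qf$ that vanishes at infinity. If the last inequality is strict and $X$ can explode, it also gives a second solution with a non-zero limit. The last condition in \eqref{eq:old} excludes all small $q$, and so the extinction probability, for a supercritical population that is mainly culled. The first two conditions make $X$ skip-free downwards with a death rate that grows linearly.

Theorem~\ref{thm:main} needs none of the conditions \eqref{eq:old}. For every $q>0$ it gives an explicit basis of \emph{all} bounded solutions of $Qf=qf$. Exactly $d$ basis functions vanish at infinity. In the explosive case there are $g$ more, where $g$ is the period of the offspring law. The theorem also gives the functions needed at $q=0$.

Theorem~\ref{thm:laplace} turns this into formulas for the first passage time, the undershoot and the explosion time. It also shows that, when explosion is possible, the time until extinction or explosion always has finite mean. Corollaries treat the total lifetime of the population, large initial populations, and exit from an interval.

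\subsection{Earlier work; problems not treated}
The closest work is \cite{V}, and we start from its ansatz $f(x)=\int v^xw(v)\,\dd v$ and its differential equation for $w$. It is observed in \cite[Remark~4.3]{V} that large values of $q$ determine the others by analytic continuation, and this is carried out there in one example. The continuous-state analogue \cite{V2} is also confined to large $q$. Without culling, first passage was studied in \cite{APW,DFM}. Loeffen, Patie and Wang \cite{LPW} give exit identities for downwards skip-free chains and work them out for branching with immigration. Their theory does not apply when $d\geq2$.

Pakes \cite{Pakes1,Pakes3} allows removals of arbitrary size, without immigration, and studies the behaviour of extinction probabilities and of the population size. Chen, Li, Chen and Zhou \cite{CLCZ} find extinction probabilities for a different model, the branching collision process, in both a regular and an irregular case. We know of no earlier formula for the passage laws of $X$ with general $p$ and $r$ when $d\geq2$.

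Solving a difference equation with linear coefficients by contour integrals is Laplace's classical method; see \cite{MT}. Loops around a branch point, and paths that end in directions of rapid decay, are standard in it. The work here is to choose paths that give exactly the bounded solutions of an equation of infinite order, and to prove that these solutions are independent and complete.

We do not treat culls of unbounded size or continuous state space.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} collects preliminaries. The harmonic functions are found in Section~\ref{sec:harmonic}, and the Laplace transforms in Section~\ref{sec:laplace}. Section~\ref{sec:further} contains further consequences.

\section{Preliminaries}\label{sec:prelim}
Let $\DD$ be the open unit disc. For $q\geq0$ and $0<|v|\leq1$ put
\[
b(v):=\lambda(\pp(v)-v),\qquad m(v)=m_q(v):=q+\mu(1-\rr(v)).
\]
The function $b$ is holomorphic in $\DD$, and $m$ is holomorphic in $\DD\setminus\{0\}$. With $e_v(x):=v^x$ we have
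\begin{equation}\label{eq:symbol}
(Q-q)e_v(x)=b(v)\,xv^{x-1}-m(v)\,v^x,\qquad x\in\NN.
\end{equation}
Note that $\varphi=0$ if and only if $p_0=0$. By convexity, $b>0$ on $[0,\varphi)$ and $b<0$ on $(\varphi,1)$. The next lemma is standard.

\begin{lemma}\label{lem:zeros}
If $\varphi<1$, then $\varphi$ is the only zero of $b$ in $\DD$, and $b'(\varphi)<0$. If $\varphi=1$, then $b$ has no zero in $\DD$.
\end{lemma}
\begin{proof}
If $|v|\in(\varphi,1)$, then $|\pp(v)|\leq\pp(|v|)<|v|$, so Rouch\'e's theorem gives exactly one zero in $\DD$, counted with multiplicity. If $\varphi=1$, use that $(1-\pp(v))/(1-v)$ is a power series with nonnegative coefficients. Its modulus is at most $(1-\pp(|v|))/(1-|v|)<1$, so $\pp(v)\neq v$.
\end{proof}

By \cite[Theorem~V.9.1]{Harris}, the pure branching process ($\mu=0$) can explode if and only if
\begin{equation}\label{eq:E}
\varphi<1\quad\text{and}\quad\int^{1}\frac{\dd v}{|b(v)|}<\infty.\tag{E}
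\end{equation}
If \eqref{eq:E} fails, then $X$ does not explode either. Indeed, immigration and culling occur at the points of a Poisson process, and between them $X$ is a pure branching process.

Let $J_1<J_2<\cdots$ be the jump times of $X$. Fix integers $0\leq a<x$ and put $\tau_k:=J_k\wedge T_a^-$, so that $\tau_k\uparrow\zeta\wedge T_a^-$. On $\{T_a^-<\infty\}$ we have $\tau_k=T_a^-$ for large $k$. Every state in $\NN$ leads to absorption and is therefore transient. Hence $X_{\tau_k}\to\infty$ a.s.\ on $\{T_a^-=\infty\}$.

For bounded $f:S\to\mathbb C$ and $y\in\NN$,
\begin{equation}\label{eq:firstjump}
\EE_y\bigl[e^{-qJ_1}f(X_{J_1})\bigr]=f(y)+\frac{(Q-q)f(y)}{q+\mu+\lambda y}.
\end{equation}
The strong Markov property and induction on $k$ then give Dynkin's formula
\begin{equation}\label{eq:dynkin}
\EE_x\bigl[e^{-q\tau_k}f(X_{\tau_k})\bigr]=f(x)+\EE_x\int_0^{\tau_k}e^{-qt}(Q-q)f(X_t)\,\dd t .
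\end{equation}
Our main quantities are
\[
H_l(x)=H_l^{q,a}(x):=\EE_x\bigl[e^{-qT_a^-};\,T_a^-<\infty,\ X_{T_a^-}=a-l\bigr],\qquad l=0,\dots,d-1.
\]

\section{Harmonic functions at every killing rate}\label{sec:harmonic}
Throughout this section $q\in[0,\infty)$.

\begin{definition}
$\HH^q$ is the space of bounded $f:S\to\mathbb C$ with $Qf=qf$ on $\NN$. We call these functions harmonic for $X$ killed at rate $q$. $\HH_0^q$ is the subspace of those that vanish at infinity.
\end{definition}

The equation has real coefficients, so real solutions are obtained by taking real and imaginary parts.

\begin{proposition}\label{prop:rep}
Let $f\in\HH^q$ and $0\leq a<x$. Then
\begin{equation}\label{eq:rep}
f(x)=\sum_{l=0}^{d-1}H_l(x)f(a-l)
\end{equation}
in each of the following cases: (a) $f\in\HH_0^q$; (b) $q>0$ and \eqref{eq:E} fails; (c) $\PP_x(T_a^-<\infty)=1$.

If $q>0$ and $f$ has a limit $f(\infty)$, then \eqref{eq:rep} holds with $f(\infty)\EE_x[e^{-q\zeta};\zeta<T_a^-]$ added on the right.
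\end{proposition}
\begin{proof}
Let $k\to\infty$ in \eqref{eq:dynkin} and use bounded convergence.
\end{proof}

In the explosive case \cite{V} considers only functions that have a limit at infinity. The next proposition makes this assumption unnecessary. Put
\[
g:=\gcd\{k-1:p_k>0\},
\]
and note that $g=1$ when $p_0>0$.

\begin{proposition}\label{prop:periodic}
Assume \eqref{eq:E}. For each $f\in\HH^q$ there is a $g$-periodic $u:\ZZ\to\mathbb C$ such that $f(x)-u(x)\to0$ as $x\to\infty$.
\end{proposition}
\begin{proof}
Extend $f$ by zero to $\ZZ$, and put $\Pi f(x):=\sum_kp_kf(x+k-1)$. Fix $\delta\in(\varphi,1)$. Dividing $Qf=qf$ by $\lambda x$, we find constants $A,A'$ such that
\[
|\Pi f(x)-f(x)|\leq\frac{A}{1\vee x}\leq A'\int_\delta^1v^x\,\dd v,\qquad x\in\ZZ.
\]
Now $\Pi e_v=(\pp(v)/v)e_v$, and $\pp(v)<v$ on $(\delta,1)$. Therefore
\[
\sum_{k\geq0}\bigl|\Pi^{k+1}f(x)-\Pi^kf(x)\bigr|\leq A'\int_\delta^1\frac{v^{x+1}}{v-\pp(v)}\,\dd v .
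\]
By \eqref{eq:E} the right side is finite, and it tends to $0$ as $x\to\infty$. So $u:=\lim_k\Pi^kf$ exists, is bounded, and satisfies $\Pi u=u$ and $f-u\to0$. The Choquet--Deny theorem \cite{CD} says that a bounded harmonic function of a random walk on $\ZZ$ is invariant under translation by every possible step. Hence $u$ is $g$-periodic.
\end{proof}

We now construct the solutions. Fix $s\in(0,1)$, with $s<\varphi$ if $\varphi>0$, and put
\begin{equation}\label{eq:w}
\omega(v)=\omega_q(v):=\exp\Bigl\{-\int_s^v\frac{m(z)}{b(z)}\,\dd z\Bigr\},\qquad w(v)=w_q(v):=\frac{\omega(v)}{b(v)}.
\end{equation}
By Lemma~\ref{lem:zeros}, these functions continue analytically along every path in $\DD\setminus\{0,\varphi\}$. Different branches differ by constant factors. Since $\omega'=-mw$, identity \eqref{eq:symbol} becomes
\begin{equation}\label{eq:exact}
w(v)\,(Q-q)e_v(x)=\frac{\dd}{\dd v}\bigl(v^x\omega(v)\bigr).
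\end{equation}
So we look for paths at whose ends $v^x\omega(v)$ vanishes. This requires the behaviour of $\omega$ at $0$, at $\varphi$ and on the unit circle.

\smallskip\noindent\emph{At the origin.} Put
\[
n:=\begin{cases}d-1,&p_0>0,\\ d,&p_0=0.\end{cases}
\]
If $n=0$, then near $0$ the function $\omega$ is $v^{\mu r_{-1}/(\lambda p_0)}$ times a holomorphic function. In this case put $\theta_0:=0$.

If $n\geq1$, then $\mu r_{-d}>0$ and $-m(v)/b(v)=\kappa v^{-n-1}(1+O(v))$. Here $\kappa=\mu r_{-d}/(\lambda p_0)>0$ if $p_0>0$, and $\kappa=-\mu r_{-d}/\lambda<0$ if $p_0=0$. In this case put, for $j=0,\dots,n$,
\[
\theta_j:=\begin{cases}2j\pi/n,&p_0>0,\\ (2j+1)\pi/n,&p_0=0.\end{cases}
\]
Integrating, we get, as $\rho\downarrow0$,
\begin{equation}\label{eq:sectors}
\log\bigl|\omega(\rho e^{\ii\theta_j})\bigr|\sim-\frac{|\kappa|}{n}\rho^{-n},\qquad
\log\bigl|\omega(\rho e^{\ii(\theta_{j-1}+\theta_j)/2})\bigr|\sim+\frac{|\kappa|}{n}\rho^{-n}.
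\end{equation}
For $j=1,\dots,n$ and $\rho\in(0,s]$, let $C_j(\rho)$ be the following path. It leaves $0$ along the ray $\arg v=\theta_{j-1}$, follows the circle $|v|=\rho$ counterclockwise to the ray $\arg v=\theta_j$, and returns to $0$ along that ray. On these paths $\omega$ is continued from $\omega(s)=1$ inside $\{0<|v|\leq s\}$, with $\arg v$ treated as a real variable and $\arg s=0$.

\smallskip\noindent\emph{At $\varphi$, when $0<\varphi<1$.} The function $-m/b$ has at most a simple pole at $\varphi$, with residue
\[
\alpha=\alpha_q:=\frac{q+\mu(1-\rr(\varphi))}{|b'(\varphi)|}.
\]
Hence, on $(0,\varphi)$,
\begin{equation}\label{eq:h}
w(v)=(\varphi-v)^{\alpha-1}h(v),
\end{equation}
where $h$ is holomorphic in a neighbourhood of $(0,\varphi]$. By the behaviour at the origin, $h$ is bounded on $(0,\varphi]$, and it is strictly positive there.

We write $\int_0^{(\varphi+)}$ for the loop that runs from $0$ to $\varphi-\varepsilon$, goes once counterclockwise round the circle $|v-\varphi|=\varepsilon$, and returns to $0$. Along it $\arg(v-\varphi)$ increases from $-\pi$ to $\pi$. The radius $\varepsilon$ is small, and its value does not affect the integrals below.

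\smallskip\noindent\emph{On the unit circle, under \eqref{eq:E}.} Let $\eta^g=1$. Then $b(\eta v)=\eta b(v)$, so $b(\eta)=0$ and $1/b$ is integrable along the radius ending at $\eta$. Fix a piecewise smooth path $\Lambda_\eta$ in $\DD\setminus\{0,\varphi\}$ that leaves $0$ along the ray $\arg v=\theta_0$ and arrives at $\eta$ along that radius. Fix a branch of $\omega$ on it. As $m$ is bounded near $\eta$, this branch has a finite non-zero limit $\omega(\eta)$.

\smallskip
One more condition is needed. It will turn out to characterise certain extinction:
\begin{equation}\label{eq:C}
\varphi=1\quad\text{and}\quad\int_s^1w_0(v)\,\dd v=\infty.\tag{C}
\end{equation}

\begin{definition}\label{def:Phi}
Let $x\in S$. For $j=1,\dots,n$ put
\[
\Phi_q^j(x):=\frac1{2\pi\ii}\int_{C_j(s)}v^xw(v)\,\dd v .
\]
If $p_0=0$, this defines $d$ functions. If $p_0>0$, the last one is
\[
\Phi_q^d(x):=\begin{cases}
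\displaystyle\frac1{2\pi\ii}\int_0^{(\varphi+)}v^x(v-\varphi)^{\alpha-1}h(v)\,\dd v,&\text{if }\varphi<1\text{ and }\alpha\leq0,\\[2mm]
1,&\text{if }q=0\text{ and \eqref{eq:C} holds},\\[1mm]
\displaystyle\int_0^\varphi v^xw(v)\,\dd v,&\text{otherwise}.
\end{cases}
\]
Under \eqref{eq:E}, for $\eta^g=1$, put
\[
\Psi_q^\eta(x):=\eta^x+\frac{m(\eta)}{\omega(\eta)}\int_{\Lambda_\eta}v^xw(v)\,\dd v .
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $q\in[0,\infty)$.
\begin{enumerate}[(i)]
\item The functions $\Phi_q^1,\dots,\Phi_q^d$ belong to $\HH^q$, and no non-trivial linear combination of them vanishes for all large $x$.
\item They form a basis of $\HH_0^q$, unless $q=0$ and \eqref{eq:C} holds. In that case they form a basis of $\HH^0$, and $\PP_x(T_a^-<\infty)=1$ for all $0\leq a<x$.
\item Let $q>0$. If \eqref{eq:E} fails, then $\HH^q=\HH_0^q$. If \eqref{eq:E} holds, then $\Psi_q^\eta(x)-\eta^x\to0$ as $x\to\infty$, and the $d+g$ functions $\Phi_q^j$ and $\Psi_q^\eta$ form a basis of $\HH^q$.
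\end{enumerate}
\end{theorem}

Some remarks precede the proof.

\begin{remark}
Let $d=1$, $p_0>0$ and $q>0$. If $q>\mu(\rr(\varphi)-1)$, then $\Phi_q^1$ is a constant multiple of the function $\Phi_q$ of \cite{V}. If equality holds, then $\alpha=0$ and the loop integral is the residue $h(\varphi)\varphi^x$, which is the other case of \cite[Theorem~3.6]{V}. Below the threshold, \eqref{eq:h} shows that the real integrals of \cite{V} diverge at $\varphi$. The loop and the path $\Lambda_1$ both avoid this point, and no value of $q$ is exceptional for them.
\end{remark}

\begin{remark}\label{rem:residue}
Written out, the loop integral is the real number
\[
\frac{\sin\pi\alpha}{\pi}\int_0^{\varphi-\varepsilon}v^xw(v)\,\dd v+\frac{\varepsilon^\alpha}{2\pi}\int_{-\pi}^{\pi}e^{\ii\alpha\theta}(\varphi+\varepsilon e^{\ii\theta})^xh(\varphi+\varepsilon e^{\ii\theta})\,\dd\theta .
\]
If $\alpha=-k$ with $k\in\NN_0$, it equals $\frac1{k!}\frac{\dd^k}{\dd v^k}(v^xh(v))$ at $v=\varphi$. This is $\varphi^x$ times a polynomial in $x$ of degree $k$.
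\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the functions are harmonic.}
Let $C$ be a path in $\DD\setminus\{0,\varphi\}$, apart from its ends, with $\int_C|v^{1-d}w(v)|\,|\dd v|<\infty$. Put $F(x):=\int_Cv^xw(v)\,\dd v$. For $x\in S$ and $|v|\leq 1$ we have $|v^x|\leq|v|^{1-d}$. So $F$ is bounded, and it vanishes at infinity by dominated convergence. By Fubini's theorem and \eqref{eq:exact},
\begin{equation}\label{eq:boundary}
(Q-q)F(x)=\bigl[v^x\omega(v)\bigr]_{\text{start of }C}^{\text{end of }C},\qquad x\in\NN .
\end{equation}
The limits at both ends exist, because the derivative in \eqref{eq:exact} is absolutely integrable along $C$. We check integrability and compute the limit at each kind of end.

\begin{itemize}
\item \emph{An end at $0$ along a ray $\arg v=\theta_j$.} If $n\geq1$, integrability holds and the limit is $0$, by \eqref{eq:sectors}. If $n=0$, the same is true because $d=1$, $x\geq1$, and $\omega$ and $w$ are bounded near $0$.
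\item \emph{An end at $\varphi<1$, with $\alpha>0$.} By \eqref{eq:h}, $w$ is integrable and $\omega=bw\to0$.
\item \emph{An end at $\varphi=1$.} If $q>0$, then $m\geq q/2$ near $1$. There $0<w\leq-(2/q)\omega'$, so $w$ is integrable. If $q=0$ and \eqref{eq:C} fails, $w$ is integrable by assumption. Since $b(v)\leq\lambda(1-v)$, we have $\int^1\dd v/b=\infty$. Integrability of $w=\omega/b$ therefore forces the limit of $\omega$ to be $0$.
\end{itemize}

On the loop, $(v-\varphi)^{\alpha-1}h(v)$ is a constant multiple of the continuation of $w$, and both ends lie on the positive real axis at $0$. Hence every $\Phi_q^j$ that is given by an integral lies in $\HH_0^q$. Clearly $1\in\HH^0$.

Under \eqref{eq:E}, $w$ is integrable at the end $\eta$ of $\Lambda_\eta$, and \eqref{eq:boundary} gives $\eta^x\omega(\eta)$ for this path. Also $(Q-q)e_\eta(x)=-m(\eta)\eta^x$, by \eqref{eq:symbol} and $b(\eta)=0$. Thus $\Psi_q^\eta\in\HH^q$ and $\Psi_q^\eta(x)-\eta^x\to0$.

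\smallskip
\emph{Step 2: rates of decay.}
For $j\leq n$, Cauchy's theorem allows us to replace $C_j(s)$ by $C_j(\rho)$. Hence
\begin{equation}\label{eq:fast}
\Phi_q^j(x)=O(\rho^x)\quad\text{as }x\to\infty,\quad\text{for every }\rho\in(0,s]\text{ and }j\leq n .
\end{equation}
Let $p_0>0$. We claim that $\Phi_q^d(x)$ is not $O(\rho^x)$ for any $\rho<\varphi$. If $\varphi=1$ this is clear, since $\Phi_q^d$ is either $1$ or the moment sequence of a strictly positive density on $(0,1)$. If $\varphi<1$, it follows from
\begin{equation}\label{eq:slow}
\Phi_q^d(x)\sim A_\alpha\,h(\varphi)\,\varphi^{x+\alpha}x^{-\alpha},\qquad
A_\alpha:=\begin{cases}\Gamma(\alpha),&\alpha>0,\\ 1/\Gamma(1-\alpha),&\alpha\leq0.\end{cases}
\end{equation}
To prove \eqref{eq:slow} for $\alpha>0$, substitute $v=\varphi(1-u/x)$:
\[
\varphi^{-x-\alpha}x^{\alpha}\Phi_q^d(x)=\int_0^x(1-u/x)^xu^{\alpha-1}h\bigl(\varphi(1-u/x)\bigr)\,\dd u\longrightarrow\Gamma(\alpha)h(\varphi).
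\]
For $\alpha\leq0$, take $\varepsilon=\varphi/x$ and substitute $v=\varphi(1+u/x)$:
\begin{align*}
\varphi^{-x-\alpha}x^{\alpha}\Phi_q^d(x)&=\frac1{2\pi\ii}\int_{-x}^{(0+)}(1+u/x)^xu^{\alpha-1}h\bigl(\varphi(1+u/x)\bigr)\,\dd u\\
&\longrightarrow\frac{h(\varphi)}{2\pi\ii}\int_{-\infty}^{(0+)}e^uu^{\alpha-1}\,\dd u=\frac{h(\varphi)}{\Gamma(1-\alpha)},
\end{align*}
by Hankel's formula. Both limits follow by dominated convergence, since $h$ is bounded on $(0,\varphi]$ and $(1-u/x)^x\leq e^{-u}$ for $0\leq u\leq x$. On the circle $|u|=1$ the convergence is uniform.

\smallskip
\emph{Step 3: independence.}
Suppose that $\sum_{j=1}^d\gamma_j\Phi_q^j(x)=0$ for all $x\geq N$, where $N\in\NN$. If $p_0>0$, Step~2 gives $\gamma_d=0$. So only the indices $j\leq n$ remain, and we may assume $n\geq1$. For $\rho\in(0,s]$ and $z$ off the paths, put
\[
K_\rho(z):=\sum_{k=1}^n\frac{\gamma_k}{2\pi\ii}\int_{C_k(\rho)}\frac{v^Nw(v)}{v-z}\,\dd v .
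\]
If $|z|>\rho$, expansion in powers of $v/z$ gives
\[
K_\rho(z)=-\sum_{y\geq0}z^{-y-1}\sum_{k=1}^n\gamma_k\Phi_q^k(N+y)=0 .
\]
Fix $j\leq n$. Take $z$ with $\arg z=(\theta_{j-1}+\theta_j)/2$ and $0<|z|<s/2$, and take $\rho<|z|$. The difference $C_k(s)-C_k(\rho)$ is the positively oriented boundary of the region
\[
\{\rho<|v|<s,\ \theta_{k-1}<\arg v<\theta_k\}.
\]
These $n$ regions are disjoint in the plane, since $\theta_n-\theta_0=2\pi$, and $z$ lies in the $j$th. By the residue theorem,
\begin{equation}\label{eq:cauchy}
K_s(z)=K_s(z)-K_\rho(z)=\gamma_j\,z^Nw(z).
\end{equation}
Now let $z\to0$ along its ray. On the arcs of the paths $C_k(s)$ we have $|v-z|\geq s/2$. On their straight parts we have $|v-z|\geq|v|\sin(\pi/(n\vee2))$, because the angle between $v$ and $z$ is at least $\pi/n$. As $v^{N-1}w(v)$ is integrable on these paths, $K_s(z)$ stays bounded. But $|z^Nw(z)|\to\infty$ by \eqref{eq:sectors}. So \eqref{eq:cauchy} forces $\gamma_j=0$. This proves (i).

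\smallskip
\emph{Step 4: certain passage under \eqref{eq:C}.}
Assume \eqref{eq:C}. On $(0,1)$ we have $b>0$ and
\[
w_q(v)=w_0(v)\exp\Bigl\{-q\int_s^v\frac{\dd z}{b(z)}\Bigr\}.
\]
By monotone convergence, $N_q:=\int_s^1w_q\to\infty$ as $q\downarrow0$. For each $y\in S$ and $\delta<1$, the integral $\int_0^\delta v^yw_q(v)\,\dd v$ stays bounded as $q\downarrow0$. Letting $\delta\uparrow1$, we see that $\Phi_q^d(y)/N_q\to1$ for every $y\in S$. Apply \eqref{eq:rep} to $\Phi_q^d/N_q\in\HH_0^q$ and let $q\downarrow0$. This gives $\PP_x(T_a^-<\infty)=1$.

\smallskip
\emph{Step 5: completeness.}
Take $a=0$ in Proposition~\ref{prop:rep}. It shows that restriction to $\{1-d,\dots,0\}$ is injective on each of the following spaces:
\begin{itemize}
\item $\HH_0^q$;
\item $\HH^q$, when $q>0$ and \eqref{eq:E} fails;
\item $\HH^0$, when \eqref{eq:C} holds (by Step~4).
\end{itemize}
These spaces therefore have dimension at most $d$. With Steps~1 and~3, this proves (ii) and the first assertion of (iii).

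Finally let $q>0$, assume \eqref{eq:E}, and let $f\in\HH^q$. The function $u$ of Proposition~\ref{prop:periodic} can be written as $u(x)=\sum_{\eta^g=1}\beta_\eta\eta^x$. Then $f-\sum_\eta\beta_\eta\Psi_q^\eta\in\HH_0^q$, so the $d+g$ functions span $\HH^q$. They are independent by (i), because $\sum_\eta\beta_\eta\eta^x$ tends to $0$ only if every $\beta_\eta$ is zero.
\end{proof}

\section{Laplace transforms of passage and explosion times}\label{sec:laplace}
Let $\mathbf\Phi_q(x)$ be the row vector $(\Phi_q^1(x),\dots,\Phi_q^d(x))$. Let $M_q(a)$ be the $d\times d$ matrix with rows $\mathbf\Phi_q(a),\mathbf\Phi_q(a-1),\dots,\mathbf\Phi_q(a-d+1)$. Under \eqref{eq:E} put
\[
U(x):=-\frac1{\omega_0(1)}\int_{\Lambda_1}v^xw_0(v)\,\dd v,\qquad x\in S.
\]

\begin{theorem}\label{thm:laplace}
Let $0\leq a<x$ be integers and let $q\in[0,\infty)$.
\begin{enumerate}[(i)]
\item The matrix $M_q(a)$ is invertible, and
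\begin{equation}\label{eq:passage}
\bigl(H_0^{q,a}(x),\dots,H_{d-1}^{q,a}(x)\bigr)=\mathbf\Phi_q(x)\,M_q(a)^{-1}.
\end{equation}
In particular, if $d=1$, then $\EE_x[e^{-qT_a^-};T_a^-<\infty]=\Phi_q^1(x)/\Phi_q^1(a)$ for all $q\geq0$.
\item Extinction is certain from every initial state if and only if \eqref{eq:C} holds. Otherwise $\PP_x(T_0^-<\infty)\to0$ as $x\to\infty$.
\item If \eqref{eq:E} holds and $q>0$, then
\[
\EE_x\bigl[e^{-q\zeta};\zeta<T_a^-\bigr]=\Psi_q^1(x)-\sum_{l=0}^{d-1}H_l^{q,a}(x)\,\Psi_q^1(a-l).
\]
\item If \eqref{eq:E} holds, then
\[
\EE_x[\zeta\wedge T_a^-]=U(x)-\sum_{l=0}^{d-1}H_l^{0,a}(x)\,U(a-l)<\infty .
\]
In particular $\PP_x(\zeta<T_a^-)+\PP_x(T_a^-<\infty)=1$.
\end{enumerate}
\end{theorem}

This extends \cite[Theorem~4.2 and Corollary~5.3]{V}, where the statements at $q=0$ require $\mu(\rr(\varphi)-1)\leq0$ as well as $d=1$ and $p_0>0$. Part (iv) shows that culling can never make an explosive population survive for ever without exploding. Here are three examples, all at $q=0$.

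\begin{example}
Let $\lambda=3$, $p_0=1/3$, $p_2=2/3$, $\mu=1$ and $r_{-1}=1$. Then $b(v)=(1-v)(1-2v)$, $\varphi=1/2$ and $\alpha=-1$, and $w$ is proportional to $v(1-v)^{-1}(1-2v)^{-2}$. Remark~\ref{rem:residue} gives
\[
\PP_x(T_0^-<\infty)=(x+2)\,2^{-x-1}.
\]
At $x=1$ this is the value $3/4$ found in \cite[Example~4.4]{V}.
\end{example}

\begin{example}
Keep this branching mechanism, but cull in pairs: $\mu=1/3$ and $r_{-2}=1$. Now $d=2$, $\alpha=-1$, and
\[
w(v)\propto\frac{v\,e^{-1/(3v)}}{(1-v)(1-2v)^2}.
\]
This function is single-valued. So $\Phi_0^1(x)$ and $\Phi_0^2(x)$ are constant multiples of the residues of $v^xw(v)$ at $0$ and at $1/2$. The combination that equals $1$ at $x=0$ and $x=-1$ is
\[
\PP_x(T_0^-<\infty)=\frac{e^{-1/3}}{6}\,\frac{3x+8}{2^x}+e^{1/3}\sum_{k\geq0}\frac{k2^{k+1}+1}{(-3)^{x+k+2}\,(x+k+2)!}.
\]
In particular $\PP_1(T_0^-<\infty)=1-e^{1/3}/4$.
\end{example}

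\begin{example}
Let $p_2=1$, $\mu>0$ and $r_{-1}=1$, so that $X$ is a culled Yule process. Then $n=1$ and $w(v)\propto e^{\mu/(\lambda v)}/(v(1-v))$. The residue at $0$ gives
\[
\PP_x(T_0^-<\infty)=e^{-\mu/\lambda}\sum_{k\geq x}\frac{(\mu/\lambda)^k}{k!},
\]
in agreement with the classical formula for birth-and-death chains.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
(i). By Theorem~\ref{thm:main}(ii), case (a) or case (c) of Proposition~\ref{prop:rep} applies to each $\Phi_q^j$. Hence, for every $y>a$,
\[
\mathbf\Phi_q(y)=\bigl(H_0(y),\dots,H_{d-1}(y)\bigr)M_q(a).
\]
If $M_q(a)\gamma=0$ for a column vector $\gamma$, then $\mathbf\Phi_q(y)\gamma=0$ for all $y>a$. So $\gamma=0$ by Theorem~\ref{thm:main}(i), and \eqref{eq:passage} follows.

(ii). Under \eqref{eq:C}, use Theorem~\ref{thm:main}(ii). Otherwise $\mathbf\Phi_0(x)\to0$, and we use \eqref{eq:passage}.

(iii). Apply the last assertion of Proposition~\ref{prop:rep} to $\Psi_q^1$, whose limit is $1$.

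(iv). By Step~1 of the proof of Theorem~\ref{thm:main}, $U$ is bounded, vanishes at infinity, and satisfies $QU=-1$ on $\NN$. So \eqref{eq:dynkin} with $q=0$ reads $\EE_x[\tau_k]=U(x)-\EE_x[U(X_{\tau_k})]$. Let $k\to\infty$.
\end{proof}

The total lifetime of the population can be included. The next result removes the restrictions of \cite[Corollary~4.14]{V}.

\begin{corollary}
Let $q\geq0$ and $\bar q>0$. In the construction of $\mathbf\Phi_q$, replace $b$ by $\bar b(v):=b(v)-\bar qv$, and replace $\varphi$ by the zero $\bar\varphi$ of $\bar b$ in $[0,1)$. Then the resulting matrix $M_q(a)$ is invertible, and the right side of \eqref{eq:passage} is the vector with entries
\[
\EE_x\Bigl[e^{-qT_a^--\bar q\int_0^{T_a^-}X_t\,\dd t};\,T_a^-<\infty,\ X_{T_a^-}=a-l\Bigr],\qquad l=0,\dots,d-1.
\]
\end{corollary}
\begin{proof}
We have $\bar b(0)\geq0>\bar b(1)$. Rouch\'e's theorem, on circles of radius close to $1$, shows that $\bar b$ has exactly one zero in $\DD$. This zero is simple and lies in $[0,1)$, and it equals $0$ exactly when $p_0=0$. The analysis at the origin is unchanged, except that $\lambda+\bar q$ replaces $\lambda$ in $\kappa$ when $p_0=0$.

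Identity \eqref{eq:symbol} holds with $\bar b$ for $b$ and $Q-q-\bar qx$ for $Q-q$. Steps~1--3 of the proof of Theorem~\ref{thm:main} therefore give $d$ bounded solutions of $Qf(x)=(q+\bar qx)f(x)$. They vanish at infinity, and no non-trivial combination of them vanishes for all large $x$.

Finally, \eqref{eq:firstjump} holds with $q+\bar qy$ for $q$. So \eqref{eq:rep} holds for these solutions, with the discount factor $\exp\{-qT_a^--\bar q\int_0^{T_a^-}X_t\,\dd t\}$. We conclude as in the proof of Theorem~\ref{thm:laplace}(i).
\end{proof}

\section{Further applications}\label{sec:further}
We first consider a large supercritical population. The asymptotics of extinction probabilities were studied in \cite{Vatutin} for immigration alone and in \cite{Pakes1} for removals alone. We do not claim that the order of decay is new in those cases.

\begin{corollary}
Let $0<\varphi<1$, $q\geq0$ and $a\in\NN_0$. Let $\gamma_d$ be the last entry of $M_q(a)^{-1}(1,\dots,1)^{\top}$. Then $\gamma_d>0$ and
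\[
\EE_x\bigl[e^{-qT_a^-};T_a^-<\infty\bigr]\sim\gamma_d\,A_\alpha\,h(\varphi)\,\varphi^{x+\alpha}\,x^{-\alpha}\qquad\text{as }x\to\infty .
\]
\end{corollary}
\begin{proof}
By \eqref{eq:passage}, \eqref{eq:fast} and \eqref{eq:slow}, it is enough to show that $\gamma_d\neq0$. Positivity of $\gamma_d$ then follows from that of the left side.

If $\gamma_d=0$, the left side is $O(\rho^x)$ for every $\rho>0$. But the event that the first $x-a$ transitions are childless deaths contributes
\[
\prod_{y=a+1}^x\frac{\lambda p_0y}{q+\mu+\lambda y}\geq\Bigl(\frac{\lambda p_0}{q+\mu+\lambda}\Bigr)^{x},
\]
which is a contradiction.
\end{proof}

We end with exit from an interval, which \cite[Subsection~1.3]{V} lists as open. For skip-free chains, see \cite{LPW}. Fix $q>0$ and $a\in\NN_0$, and for $x,y>a$ put
\[
G(x,y):=\EE_x\int_0^{\zeta\wedge T_a^-}e^{-qt}\mathbf 1_{\{X_t=y\}}\,\dd t .
\]
The following formula determines $G$ through its generating function, which is holomorphic in $\DD$.

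\begin{proposition}\label{prop:resolvent}
Let $x>a$, and let $z=\rho e^{\ii\theta_0}$ with $0<\rho\leq s$. Then
\[
\sum_{y>a}G(x,y)z^y=\frac1{\omega(z)}\int_0^z\Bigl(\sum_{l=0}^{d-1}H_l(x)v^{a-l}-v^x\Bigr)w(v)\,\dd v,
\]
where the integral is along the segment and the $H_l(x)$ are given by \eqref{eq:passage}.
\end{proposition}
\begin{proof}
Put $\hat G(v):=\sum_{y>a}G(x,y)v^y$. For $0<|v|<1$, the function $e_v$ vanishes at infinity and $(Q-q)e_v$ is bounded on $\NN$. Letting $k\to\infty$ in \eqref{eq:dynkin} and using \eqref{eq:symbol}, we get
\[
\sum_{l=0}^{d-1}H_l(x)v^{a-l}-v^x=b(v)\hat G'(v)-m(v)\hat G(v).
\]
After multiplication by $w$, the right side becomes $(\omega\hat G)'$. Along the segment $\omega$ is bounded, and $\hat G(0)=0$. It remains to integrate.
\end{proof}

For an integer $c>a+1$ put $T_c^+:=\inf\{t<\zeta:X_t\geq c\}$ and $B:=\{c,\dots,c+d-1\}$. Writing $B$ in place of an argument denotes the vector or matrix obtained by letting that argument range over $B$.

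\begin{corollary}
Let $a<x<c$. The $d\times d$ matrix $G(B,B)$ is invertible. Put $L:=G(x,B)\,G(B,B)^{-1}$. Then, for $0\leq l<d$ and $y'\geq c$,
\begin{align*}
\EE_x\bigl[e^{-qT_a^-};\,T_a^-<T_c^+,\ X_{T_a^-}=a-l\bigr]&=H_l(x)-L\,H_l(B),\\
\EE_x\bigl[e^{-qT_c^+};\,T_c^+<T_a^-,\ X_{T_c^+}=y'\bigr]&=\sum_{a<y<c}\bigl(G(x,y)-L\,G(B,y)\bigr)\,Q(y,y'),
\end{align*}
where $Q(y,y')=\lambda y\,p_{y'-y+1}+\mu\,r_{y'-y}$.
\end{corollary}
\begin{proof}
Let $\sigma$ be the first entrance time into $B$. For $y>a$, let $L(y)$ be the row vector with entries $\EE_y[e^{-q\sigma};\sigma<T_a^-,X_\sigma=k]$, $k\in B$. The strong Markov property gives
\[
G(y,B)=L(y)\,G(B,B).
\]
Suppose that $G(B,B)\gamma=0$. Then $f:=G(\cdot,B)\gamma$, extended by zero to the states $y\leq a$, vanishes identically. Conditioning on the first jump gives $(q-Q)f(k)=\gamma_k$ for $k\in B$, so $\gamma=0$. Thus $G(B,B)$ is invertible and $L=L(x)$.

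Downward jumps have size at most $d$. So a path that reaches $[c,\infty)$ must visit $B$ before it returns below $c$. The strong Markov property at $\sigma$ now gives the first identity. It also shows that, for $a<y<c$,
\[
G(x,y)-L\,G(B,y)=\EE_x\int_0^{T_a^-\wedge T_c^+}e^{-qt}\mathbf 1_{\{X_t=y\}}\,\dd t .
\]
The second identity follows by multiplying by the jump rate $Q(y,y')$ and summing over the state $y$ from which the exit occurs.
\end{proof}

\end{document}
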